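\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Mc}{\mathcal{M}_{count}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\tree}[1]{\langle #1\rangle}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\tand}{\mathtt{and}}
\newcommand{\tor}{\mathtt{or}}
\newcommand{\ts}{\mathtt{s}}
\newcommand{\te}{\mathtt{e}}
\newcommand{\test}{\mathtt{test}}
\newcommand{\tick}{\mathtt{tick}}
\newcommand{\nil}{\mathtt{nil}}
\newcommand{\All}{\mathit{All}}
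\newcommand{\Top}{\mathit{Top}}
\newcommand{\Step}{\mathit{Step}}
\newcommand{\Base}{\mathit{Base}}
\newcommand{\Ex}{\mathsf{E}}

\title{Higher-order model-checking beyond parity:\\
relational semantics, undecidability and safety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grellois and Melli\`es characterized the acceptance of a productive recursion
scheme by an alternating parity automaton in terms of colored intersection types
and of the relational semantics of linear logic. We extend their soundness and
completeness theorem to all schemes and to all hereditary acceptance conditions,
regular or not, including the boundedness conditions of B-automata. We then show
that the finitary semantics and the decision procedure available for parity do
not extend. Acceptance by one fixed automaton, with one state and one counter
which is never reset, is undecidable for schemes of order two, and no finitary
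model of the $\lambda Y$-calculus recognizes it. This answers a question of
Barozzini, Clemente, Colcombet and Parys. We finally deduce that some word
language of order three is generated by no safe grammar of any order. This
separation was previously known from order seven on. Both orders, two and three,
are optimal.
\end{abstract}

\section{Introduction}

A tree generated by a higher-order recursion scheme may be read as a game, in
which a tree automaton looks for a winning strategy. Take for instance the
signature
\begin{equation}\label{eq:signature}
\Sigma_0 \quad=\quad \{\,\tand:2,\ \tor:2,\ \ts:1,\ \te:0\,\}.
\end{equation}
Adam picks a child at every node $\tand$, Eve picks a child at every node $\tor$,
and Eve pays one unit at every node $\ts$. The \emph{value}
$\val(t)\in\N\cup\{\infty\}$ of a finite or infinite tree $t$ is the least budget
with which Eve can face every play. It satisfies
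\begin{equation}\label{eq:val}
\begin{gathered}
\val(\tand\ t\ u)=\max(\val t,\val u),\qquad
\val(\tor\ t\ u)=\min(\val t,\val u),\\
\val(\ts^j\,\te)=j .
\end{gathered}
\end{equation}
For every fixed $n$, the property $\val(t)\le n$ is regular. It is thus decidable
on trees generated by recursion schemes~\cite{ong}, and it is captured by the
type systems and models of \cite{ko,gm,gm-finitary}. The property
$\val(t)<\infty$ is not regular. It is recognized by an automaton $\D$ with one
state, which counts the letters $\ts$ along each branch and accepts when the
count is bounded over its whole run-tree. This is a very simple
\emph{B-automaton}, that is, a parity automaton with counters required to stay
bounded.

Grellois and Melli\`es~\cite{gm} observed that priorities behave as a family of
modalities $\Box_m$, which compose by taking the maximum. It is tempting to
replace the maximum by a sum, or by the product of any monoid, and to hope for
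two results: a soundness and completeness theorem for B-automata, and a finitary
version of it leading to a decision procedure. Decidability is known for
\emph{safe} schemes, and was left open for arbitrary ones in~\cite{bccp}.

We prove the first result and disprove the second. To see where the obstruction
comes from, consider the scheme
\[
S\ \to\ T\,(\lambda x.\,x)
\qquad\qquad
T\,k\ \to\ \tand\ (k\ \te)\ \bigl(T\,(\lambda v.\ \tand\ (k\,v)\ (k\,(\ts\,v)))\bigr).
\]
Once a budget is fixed, the parameter $k$ describes a set $X$ of numbers, namely
those on which Eve can afford to call it. The second rule then reads as the
sentence
\[
0\in X\quad\wedge\quad\forall v\in X.\ \ v+1\in X ,
\]
where the recursive call to $T$ plays the role of the quantifier. The sentence
has no finite model, and the value of the scheme is infinite. This is an instance
of a general dictionary:
\begin{center}
\begin{tabular}{ccc}
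positive universal sentence & $\leadsto$ & recursion scheme of order two\\
finite model & $\leadsto$ & bounded run-tree
\end{tabular}
\end{center}
Two nested quantifiers produce a function $\lambda w$ which captures the ground
variables $v$, and this is precisely what safety forbids. We shall see that two
variables suffice to describe the halting runs of a counter machine.

\subsubsection*{Description of the paper}
After fixing the definitions in \S\ref{sec:prelim}, we state in
\S\ref{sec:types} a soundness and completeness theorem
(Theorem~\ref{th:typing}) which removes both the productivity hypothesis and the
restriction to parity conditions from \cite[Theorem~4]{gm}. We develop the
dictionary in \S\ref{sec:models}. We use it in \S\ref{sec:together} to establish
our main result, the undecidability of boundedness at order two
(Theorem~\ref{th:undecidable}), and then to separate unsafe from safe word
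languages at order three (Theorem~\ref{th:safety}). Earlier work is discussed in
\S\ref{sec:related}. The constructions appear in the body of the paper, and the
complete proofs in the Appendix.

\section{Recursion schemes and automata with counters}\label{sec:prelim}

\subsection{Recursion schemes}
Simple types, called \emph{kinds}, are generated by
$\kappa::=o\mid\kappa\to\kappa$. The order of $o$ is $0$, and the order of
$\kappa_1\to\dots\to\kappa_p\to o$ is one more than the largest order of the
$\kappa_i$. A terminal of arity $r$ has kind $o^r\to o$. A \emph{recursion scheme}
$\G$ on a finite signature $\Sigma$ has finitely many non-terminals, among them
$S::o$, and one rule
\[
F\,x_1\dots x_p\ \to\ t_F
\]
for each of them. Here $t_F::o$ is built by application from terminals,
non-terminals and the $x_i$. The order of $\G$ is the largest order of its
non-terminals. We sometimes write an abstraction $\lambda\vec y.\,t$ in a rule. It
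stands for $F'\,\vec x$, where $\vec x$ lists its free variables and
$F'\,\vec x\,\vec y\to t$ is a new rule.

The \emph{value tree} $\tree t$ of a closed term $t::o$ is
$a(\tree{t_1},\dots,\tree{t_r})$ if the head reduction of $t$ reaches
$a\,t_1\dots t_r$ with $a\in\Sigma$. It is a leaf $\bot$ if the head reduction
diverges. We put $\tree\G=\tree S$, and call $\G$ \emph{productive} when this tree
has no leaf $\bot$. A scheme is \emph{safe} when no subterm in argument position
in a rule contains a variable of order smaller than its own. Schemes of order at
most one are safe.

In a \emph{grammar}, a non-terminal may have several rules. Equivalently, a
grammar is a scheme with a binary terminal $\mathtt{nd}$ for choice. Its language
consists of the finite $\bot$-free trees obtained by resolving the choices in the
value tree. In a \emph{word grammar}, the other terminals are unary, except for a
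leaf $\mathtt{end}$.

\subsection{Alternating automata with hereditary conditions}
An automaton $\A$ has a finite set $Q$ of states and a finite set $C$ of
\emph{actions}. For $q\in Q$ and $a\in\Sigma\cup\{\bot\}$ of arity $r$, it has a
set $\delta(q,a)$ of \emph{clauses}, each of which is a subset of
$\{1,\dots,r\}\times C\times Q$. A \emph{run-tree} visiting a node $a$ in state
$q$ must choose a clause $P\in\delta(q,a)$. It then has, for each
$(i,\gamma,q')\in P$, an edge labelled $\gamma$ to a visit of the $i$-th child in
state $q'$. In particular, $q$ \emph{accepts $\bot$} when
$\emptyset\in\delta(q,\bot)$.

We write $\Tr(R)\subseteq C^*\cup C^\omega$ for the set of labels of the finite and
infinite paths from the root of a run-tree $R$. A \emph{hereditary condition} is
any family $\W$ of subsets of $C^*\cup C^\omega$ which is closed under taking
subsets. The run-tree is \emph{winning} when $\Tr(R)\in\W$.

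Every condition imposed separately on each branch is hereditary, and parity is an
example. In a \emph{B-automaton}, an action consists of a priority and, for each
of finitely many counters, an instruction to increment it, reset it or leave it
alone. A run-tree is winning when its infinite branches satisfy the parity
condition and a single $n$ bounds all counters on all branches. This condition is
hereditary too. A \emph{distance automaton} is a B-automaton with one counter, no
reset and a trivial parity condition. The automaton $\D$ of the introduction is
one. We shall use the following result.

\begin{theorem}[Barozzini, Clemente, Colcombet and Parys~\cite{bccp}]\label{th:bccp}
It is decidable whether a given alternating B-automaton accepts the value tree of
a given safe recursion scheme.
\end{theorem}

\section{A type-theoretic account of hereditary conditions}\label{sec:types}

\subsection{Colors in a monoid}
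A \emph{coloring} is a surjective monoid morphism $h:C^*\to M$ such that only the
empty word is sent to the unit $\epsilon$ of $M$. For a set $L$ of words, let
$L^h$ consist of the finite or infinite products $v_1v_2\cdots$ such that
$u_1u_2\cdots\in L$ for some finite words $u_i$ with $h(u_i)=h(v_i)$. The coloring
is \emph{compatible} with $\W$ when $L\in\W$ implies $L^h\in\W$.

The identity of $C^*$ is compatible with every condition. For parity, one may send
a nonempty word to its largest priority, which gives the colors of~\cite{gm}. For
a distance automaton, one may send it to its number of increments. In these two
cases $\epsilon$ is an adjoined unit.

The intersection types of kind $\kappa$ are the elements of its colored relational
interpretation
\[
\sem{o}=Q,\qquad\qquad
\sem{\kappa\to\kappa'}=\Mc(M\times\sem{\kappa})\times\sem{\kappa'},
\]
where $\Mc$ denotes finite or countable multisets. We write such a multiset as
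$\tau=[\,\Box_{m_i}\theta_i\mid i\in I\,]$, and a pair $(\tau,\theta)$ as
$\tau\to\theta$. Every type has the form $\tau_1\to\dots\to\tau_p\to q$, and we
call $q$ its \emph{state}. A context $\Delta$ assigns a multiset to each variable.
Contexts are added pointwise, and $\Box_m\Delta$ is obtained by replacing each
element $\Box_{m'}\theta$ by $\Box_{mm'}\theta$. The typing rules are
\begin{gather*}
\text{Axiom}\ \ \frac{}{x:[\Box_\epsilon\theta]\vdash x:\theta}
\qquad\quad
\delta\ \ \frac{P\in\delta(q,a)\qquad
\tau_i=[\,\Box_{h(\gamma)}\,q'\mid(i,\gamma,q')\in P\,]}
{\vdash a:\tau_1\to\dots\to\tau_r\to q}
\\[1.5ex]
\text{App}\ \ \frac{\Delta\vdash t:[\,\Box_{m_i}\theta_i\mid i\in I\,]\to\theta
\qquad \Delta_i\vdash u:\theta_i\quad(i\in I)}
{\Delta+\sum_{i\in I}\Box_{m_i}\Delta_i\vdash t\,u:\theta}
\\[1.5ex]
\mathit{fix}\ \ \frac{x_1:\tau_1,\dots,x_p:\tau_p\vdash t_F:q}
{\vdash F:\tau_1\to\dots\to\tau_p\to q}
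\end{gather*}

\subsection{Recursion and divergence}
A derivation $\Pi$ may be infinite. The edge from an App rule to its $i$-th
argument premise has color $m_i$, and all other edges have color $\epsilon$. Let
$\Tr(\Pi)$ be the set of products $v_1v_2\cdots$ such that $h(v_1),h(v_2),\dots$ is
the sequence of colors of a finite or infinite path from the root. An infinite
branch is \emph{silent} when almost all of its colors are $\epsilon$. We declare
$\Pi$ \emph{winning} when
\begin{itemize}
\item $\Tr(\Pi)\in\W$, and
\item along every silent branch, the state of the derived type is eventually
constant and accepts $\bot$.
\end{itemize}
The second item is what allows us to dispense with productivity.

\subsection{Soundness and completeness}

\begin{theorem}\label{th:typing}
Let $\G$ be any recursion scheme, $\A$ an automaton with a hereditary condition
$\W$, and $h$ a coloring compatible with $\W$. Then $\A$ has a winning run-tree
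over $\tree\G$ from the state $q$ if and only if $\ \vdash S:q$ has a winning
derivation.

The same holds for the idempotent system, in which multisets are read as sets,
sums as unions, and the premise of $\mathit{fix}$ may use subsets of the $\tau_i$.
\end{theorem}

The proof is in Appendix~\ref{app:typing}. Take the parity coloring, and let no
state accept $\bot$. The idempotent system is then the one of~\cite{gm}, with its
abstraction and recursion rules merged, and for productive $\G$ we recover
\cite[Theorem~4]{gm}.

The theorem may also be read in the relational style of \cite[Theorem~6]{gm}.
Allow the terminals to receive arbitrary types, and let $\sem\G$ be the set of
pairs $(u,q)$ arising from winning derivations of $\vdash S:q$, where the multiset
$u$ records each terminal leaf $a:\theta$ together with the product of the colors
leading to it. Let $\sem\delta$ be the set of conclusions $a:\theta$ of the rule
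$\delta$. The theorem says that $\A$ accepts $\tree\G$ from $q$ exactly when
$(u,q)\in\sem\G$ for some $u\in\Mc(M\times\sem\delta)$.

\section{Bounded run-trees as finite models}\label{sec:models}

For parity conditions, the idempotent system has finitely many types of each kind,
and decidability follows. For the automaton $\D$, our monoid of colors is
infinite. We now construct the schemes which show that no finitary semantics can
replace it. We write $\val(t)$ for $\val(\tree t)$, and $\val(\G)$ for $\val(S)$.

\subsection{Recursion as universal quantification}
Fix a dimension $d\ge1$ and two variables $v,w$ ranging over $\N^d$. The
\emph{positive formulas} are
\[
\psi\ ::=\ X(t_1,\dots,t_d)\ \mid\ \psi\wedge\psi\ \mid\ \psi\vee\psi
\ \mid\ \forall v\in X.\,\psi\ \mid\ \forall w\in X.\,\psi ,
\]
where each $t_i$ is $0$, $x$ or $x+1$ for some coordinate $x$ of $v$ or $w$. A
model of a sentence is a set $X\subseteq\N^d$ which satisfies it.

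We regard $v$ and $w$ as lists of $d$ variables of kind $o$, and translate $0$, $x$
and $x+1$ as $\te$, $x$ and $\ts\,x$. Given a variable $k::o^d\to o$ and a
non-terminal $T::(o^d\to o)\to o$, each formula is translated as a ground term:
\begin{align*}
X(t_1,\dots,t_d)^\sharp&=k\ t_1^\sharp\dots t_d^\sharp &
(\psi\wedge\psi')^\sharp&=\tand\ \psi^\sharp\ \psi'^\sharp\\
(\forall v\in X.\,\psi)^\sharp&=T\,\bigl(\lambda v.\ \tand\ (k\,v)\ \psi^\sharp\bigr) &
(\psi\vee\psi')^\sharp&=\tor\ \psi^\sharp\ \psi'^\sharp
\end{align*}
and likewise for $w$. A sentence $\varphi$ defines the scheme $\G_\varphi$ on the
signature~\eqref{eq:signature}:
\[
S\to T\ \All,\qquad
T\,k\to\varphi^\sharp,\qquad
\All\ x_1\dots x_d\to\tand\ x_1\,(\cdots(\tand\ x_d\ \te)).
\]
The abstractions give rise to non-terminals of kind $(o^d\to o)\to o^d\to o$ or
$(o^d\to o)\to o^{2d}\to o$. Hence $\G_\varphi$ has order two, and its kinds belong
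to a finite set which depends only on $d$. It is productive when $\varphi$ is a
conjunction, since every rule other than that of $S$ then starts with a terminal.

\begin{proposition}\label{prop:scheme}
For every $n\in\N$, we have $\val(\G_\varphi)\le n$ if and only if $\varphi$ has a
model included in $\{0,\dots,n\}^d$.
\end{proposition}

The idea is that the conjunct $k\,v$ prevents the set described by the argument of
$T$ from growing in a recursive call. When this set is minimal it cannot shrink
either, so all its elements satisfy $\psi$. The propositions of this section are
proved in Appendix~\ref{app:models}.

\subsection{Comparisons on maximal elements}
Positive formulas have neither equality nor negation. We can nevertheless use them
to interpret a richer language. Let $v,w$ now range over a finite nonempty set
$A\subseteq\N^r$, whose coordinates we call \emph{registers}. The \emph{register
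formulas} are
\[
\chi\ ::=\ x\le y\ \mid\ x<y\ \mid\ \Ex(i_1=x_1,\dots,i_p=x_p)
\ \mid\ \chi\wedge\chi\ \mid\ \chi\vee\chi\ \mid\ \forall v.\,\chi\ \mid\ \forall w.\,\chi .
\]
Here $x,y,x_1,\dots,x_p$ are of the form $v.i$ or $w.i$, and $i_1,\dots,i_p$ are
distinct registers. The atom $\Ex(\dots)$ states that some element of $A$ holds the
values $x_1,\dots,x_p$ in the registers $i_1,\dots,i_p$.

We translate $\chi$ as a positive formula $\chi^\circ$ of dimension $2r$, in which
each register $i$ has a companion coordinate $\bar\imath$. For $u\in\{v,w\}$, let
$u[j:=t]$ be the tuple $u$ with its coordinate $j$ replaced by $t$. We put
\[
(x\le u.j)^\circ=X(u[j:=x]),\qquad\qquad (x<u.j)^\circ=X(u[j:=x+1]),
\]
and use the same notation for comparisons of companions. The atom $\Ex(\dots)$
becomes $X(t)$, where for each of its equations $i=u.j$ the tuple $t$ has $u.j$ at
coordinate $i$ and $u.\bar\jmath$ at coordinate $\bar\imath$, and where $t$ has $0$
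elsewhere. Connectives are unchanged, and quantifiers range over $X$. Finally, a
sentence $\chi$ gives the sentence
\[
\Phi(\chi)\ =\ X(0,\dots,0)\ \wedge\
\Bigl(\forall v,w\in X.\ \bigwedge_{i,j}\
\bigl((v.i\le w.j)^\circ\vee(v.\bar\imath<w.\bar\jmath)^\circ\bigr)\Bigr)
\ \wedge\ \chi^\circ .
\]

\begin{proposition}\label{prop:registers}
A register sentence $\chi$ has a finite nonempty model if and only if $\Phi(\chi)$
has a finite model.
\end{proposition}

The point is that $u[j:=x]\in X$ implies $x\le u.j$ when $u$ is a \emph{maximal}
element of $X$. The companions are ordered in the opposite way to the registers,
which turns domination into equality.

\subsection{Counter machines}\label{sec:machines}
Fix a deterministic counter machine such that the set
\[
H=\{\,m\in\N\mid\text{the machine halts from the configuration }(\ell_0,m,0,\dots,0)\,\}
\]
is $\Sigma^0_1$-complete~\cite{minsky}. By adding a counter which is incremented
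after every original instruction, we ensure that the machine halts exactly when
its counters remain bounded.

We use a register $z$, two registers $c_i,c_i^+$ for each counter $i$, and a register
$p_\ell$ for each program label $\ell$. An element $v$ \emph{represents} the
configuration $(\ell,v.c_1,v.c_2,\dots)$ whenever $v.z<v.p_\ell$. Inside $\Ex$, we
abbreviate the equation $p_\ell=v.c_1^+$ by $\mathit{at}\ \ell$, and the equations
$c_j=v.c_j$ for all $j\ne i$ by $\mathit{keep}_i$. The sentence $\chi_m$ is the
conjunction of the following ones.

\medskip\noindent\emph{Zero and successor.} For every counter $i$ and register $j$:
\begin{equation}\label{eq:succ}
\forall v\,\forall w.\quad v.z\le w.j\ \wedge\ v.c_i<v.c_i^+\ \wedge\
(w.j\le v.c_i\ \vee\ v.c_i^+\le w.j).
\end{equation}

\noindent\emph{Instructions.} For ``$\ell$: increment counter $i$ and go to $\ell'$'':
\begin{equation}\label{eq:inc}
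\forall v.\quad v.p_\ell\le v.z\ \vee\ \Ex(\mathit{at}\ \ell',\ c_i=v.c_i^+,\ \mathit{keep}_i).
\end{equation}
For ``$\ell$: if counter $i$ is zero go to $\ell'$, else decrement it and go to $\ell''$'':
\begin{equation}\label{eq:dec}
\begin{aligned}
\forall v.\quad v.p_\ell\le v.z\ &\vee\
\bigl(v.c_i\le v.z\ \wedge\ \Ex(\mathit{at}\ \ell',\ c_i=v.c_i,\ \mathit{keep}_i)\bigr)\\
&\vee\ \bigl(v.z<v.c_i\ \wedge\ \Ex(\mathit{at}\ \ell'',\ c_i^+=v.c_i,\ \mathit{keep}_i)\bigr).
\end{aligned}
\end{equation}

\noindent\emph{Input.} This is the only conjunct which depends on $m$:
\begin{equation}\label{eq:input}
\forall v.\quad \Ex(c_1=v.z)\ \wedge\ (v.z<v.c_1\ \vee\ I_m(v)),
\end{equation}
where
\begin{align*}
I_0(v)&=\Ex(\mathit{at}\ \ell_0,\ c_1=v.c_1,\ c_j=v.z\text{ for all }j\ne1),\\
I_{m+1}(v)&=\Ex(c_1=v.c_1^+)\ \wedge\
\forall w.\ \bigl(w.c_1<v.c_1^+\ \vee\ v.c_1^+<w.c_1\ \vee\ I_m(w)\bigr),
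\end{align*}
and $I_m(w)$ is obtained from $I_m(v)$ by exchanging the two variables.

\begin{proposition}\label{prop:machine}
The sentence $\chi_m$ has a finite nonempty model if and only if $m\in H$.
\end{proposition}

\section{Putting the pieces together: undecidability and safety}\label{sec:together}

\subsection{Boundedness at order two}
Let $\G_m=\G_{\Phi(\chi_m)}$. The three propositions give
\begin{equation}\label{eq:main}
\val(\G_m)<\infty\quad\Longleftrightarrow\quad m\in H .
\end{equation}

The input $m$ can be moved from the scheme to the automaton. Write $\chi^*$ for
$(\chi^\circ)^\sharp$. Both translations are compositional, so there are a term
$\Base$ and contexts $\Step[-]$ and $\Top[-]$, independent of $m$, such that
\[
I_0(v)^*=\Base,\qquad I_{m+1}(v)^*=\Step[I_m(w)^*],\qquad
\Phi(\chi_m)^\sharp=\Top[I_m(v)^*].
\]
Add the terminals $\test:3$, $\tick:1$ and $\nil:0$. The scheme $\U$ has the same
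rules for $S$ and $\All$ as before, and the rules
\[
T\,k\ \to\ \Top[J\,k\ \nil\ v],\qquad\quad
J\,k\,c\,v\ \to\ \test\ c\ \Base\ \Step[J\,k\,(\tick\,c)\,w],
\]
where $c::o$. It is productive and has order two. The distance automaton $\D_m$
behaves as $\D$ on $\Sigma_0$. At a node $\test$, it either checks that the first
subtree is $\tick^m\,\nil$ and proceeds to the second, or checks that it is not and
proceeds to the third. These checks use no increment.

We call \emph{finitary interpretation} any assignment to the closed
$\lambda Y$-terms on $\Sigma_0$ of denotations, finitely many at each kind, such
that the denotation of $t\,u$ depends only on those of $t$ and $u$. No
effectiveness is assumed.

\begin{theorem}\label{th:undecidable}\leavevmode
\begin{enumerate}
\item Acceptance by the one-state distance automaton $\D$ is $\Sigma^0_1$-complete
for schemes of order two. Hardness holds for productive schemes whose kinds belong
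to a fixed finite set. Model-checking schemes of order at most $n$ against
B-automata is thus decidable for $n\le1$ and $\Sigma^0_1$-complete for every $n\ge2$.
\item It is $\Sigma^0_1$-complete to decide whether a given distance automaton
accepts the fixed tree $\tree\U$ of order two.
\item There is no finitary interpretation in which the denotation of a ground term
determines whether $\D$ accepts its value tree.
\item For a fixed automaton with one state and one counter with resets, acceptance
is undecidable at order two also when the bound may depend on the branch.
\item The diagonal problem for trees of~\cite{bccp} is undecidable at order two: one
cannot decide whether a grammar generates, for every $n$, a finite tree with at
least $n$ letters $\ts$ on every branch.
\end{enumerate}
\end{theorem}

\subsection{Safety at order three}
By Theorem~\ref{th:bccp}, the second item implies that no safe scheme generates
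$\tree\U$. The argument can be transported to word languages, where a safe grammar
has the additional power of nondeterminism. Replace $o$ by $o\to o$ in all the kinds
of $\U$, and apply both sides of every rule to a new parameter $z::o$. Then turn the
terminals of $\U$ into non-terminals, with the rules
\begin{align*}
\tand\ f\,g\,z&\to f\,z\ \mid\ g\,z &
\ts\ f\,z&\to\mathtt{a}\,(f\,z) &
\te\ z&\to\#\,z\\
\tor\ f\,g\,z&\to f\,(g\,z) &
\tick\ f\,z&\to\mathtt{1}\,(f\,z) &
\nil\ z&\to z
\end{align*}
\[
\test\ c\,f\,g\,z\ \to\ c\,(\mathtt{yes}\,(f\,z))\ \mid\ c\,(\mathtt{no}\,(g\,z)).
\]
With the start rule $S'\to S\ \mathtt{end}$, we obtain a word grammar of order three
on the letters $\mathtt a,\#,\mathtt 1,\mathtt{yes},\mathtt{no}$. Let $L_\U$ be its
language. Its words list the leaves of the finite strategies of Adam, together
with the outcomes he claims for the tests.

\begin{theorem}\label{th:safety}
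The word language $L_\U$, of order three, is not generated by any safe word
grammar, whatever its order.
\end{theorem}

Order three is optimal, since every word language of order two is generated by a
safe grammar~\cite{amo,ak}. Theorems~\ref{th:undecidable} and~\ref{th:safety} are
proved in Appendix~\ref{app:together}.

\section{Related works}\label{sec:related}

Ong~\cite{ong} proved that parity model-checking of recursion schemes is decidable,
and Kobayashi and Ong~\cite{ko} recast the problem with intersection types. The
modal reading of colors, the shape of our typing rules and the use of countable
multisets are due to Grellois and Melli\`es~\cite{gm,gm-infinitary}. Finitary
models for parity conditions appear in~\cite{gm-finitary,walukiewicz}. Tsukada and
Ong~\cite{to} treat $\omega$-regular games at all kinds, with annotations drawn from
an algebraic presentation of the winning condition. Salvati and
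Walukiewicz~\cite{sw-models} study automata which observe divergence. Our proof of
Theorem~\ref{th:typing} adapts their analysis of the Krivine
machine~\cite{sw-krivine}, and Lemma~\ref{lem:spine} is a variant of an argument
which underlies \cite{ong,ko,sw-krivine}. The contribution of that theorem lies in
its generality more than in its technique.

Beyond regular properties, decidability holds on all schemes for the diagonal
problem on words~\cite{cpsw} and for a restricted use of the unbounding
quantifier~\cite{parys-u}. Chatterjee and Fijalkow~\cite{cf} solve pushdown games
in which the bound may depend on the play. The closest work is that of Barozzini,
Clemente, Colcombet and Parys~\cite{bccp}. They prove Theorem~\ref{th:bccp}, deduce
that the diagonal problem for trees is decidable for safe grammars, and ask whether
safety can be dropped. Theorem~\ref{th:undecidable} shows that it cannot be dropped
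from either result. Our use of maximal elements and companion coordinates is
reminiscent of the budget arguments for reset nets and lossy counter
machines~\cite{dfs,mayr}, although no decrement is available here. Xiao and
Sun~\cite{xs} recently proved the undecidability of a different problem, the
equality of two value trees, for safe schemes of order four.

Parys~\cite{parys-safety} first exhibited a tree of order two which no safe scheme
generates. The corresponding statement for nondeterministic word grammars is known
as the nondeterministic safety conjecture, see~\cite{ong-survey}.
Uezato~\cite{uezato} recently established it at order seven, by constructing a
language which is not context-sensitive, and left the orders three to six open.
That criterion cannot apply at order three, where all word languages are
context-sensitive~\cite{kit,ak}. Theorem~\ref{th:safety} settles the remaining
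orders. The passage from trees to their frontiers, at the cost of one order, is
classical, see~\cite{ak}.

\section{Conclusions and perspectives}

The correspondence between winning run-trees and winning derivations needs neither
productivity nor regularity. Its finitary counterpart fails as soon as one counter
meets an unsafe scheme of order two, because such a scheme can ask for a finite
model of a universal sentence.

We leave two questions open. The first is for which hereditary conditions the
recursion of \S\ref{sec:types} defines a Conway operator, as it does for
parity~\cite{gm-infinitary}. The second is whether the downward closures of unsafe
tree languages are computable. The algorithm of~\cite{bccp} goes through the
diagonal problem and so does not extend, but we know of no reduction in the other
direction.

\appendix

\section{Proof of Theorem~\ref{th:typing}}\label{app:typing}

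\subsection{An environment machine}
A \emph{closure} $(u,\rho)$ consists of a term $u$ and an environment $\rho$ which
maps its variables to closures. A \emph{configuration} $(q,c,\pi)$ consists of a
state, a head closure $c$ of some kind $\kappa_1\to\dots\to\kappa_p\to o$, and a
stack $\pi$ of closures of kinds $\kappa_1,\dots,\kappa_p$. The machine starts from
$(q,(S,\emptyset),())$, and its steps are
\[
\begin{array}{llcl}
\text{push} & (q,(t\,u,\rho),\pi) & \longrightarrow & (q,(t,\rho),(u,\rho)\cdot\pi)\\
\text{lookup} & (q,(x,\rho),\pi) & \longrightarrow & (q,\rho(x),\pi)\\
\text{call} & (q,(F,\rho),c_1\cdots c_p) & \longrightarrow & (q,(t_F,[x_i\mapsto c_i]_i),())\\
\text{read} & (q,(a,\rho),c_1\cdots c_r) & \stackrel{\gamma}{\longrightarrow} & (q',c_i,()).
\end{array}
\]
The first three are deterministic and emit no action. At a terminal, one chooses
$P\in\delta(q,a)$ and performs one read step for each $(i,\gamma,q')\in P$. An
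\emph{execution} is a tree fully developed in this way, such that on every infinite
path with finitely many actions the eventual state accepts $\bot$.

A configuration denotes a closed ground term, obtained by performing the
substitutions and applying the head to the stack. Push and lookup preserve this
term. They decrease the size of the head closure, environment included, so they
cannot go on forever. A call is one step of head reduction. Hence a maximal
sequence of steps without action either reaches the terminal at the root of the
value tree of the term, or is infinite, in which case this tree is $\bot$.
Contracting these sequences gives a correspondence between executions and
run-trees over $\tree\G$, which preserves the set $\Tr$. We may thus work with
executions.

We tag each closure in a stack or an environment with the node which pushed it. We
tag each environment with its \emph{origin}, which is the root or the target of the
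call that created it. The environment of a node is that of its head closure. The
target of a lookup or read step is said to \emph{enter} its head closure.

Every node other than the root has a \emph{justifier} among its proper ancestors.
The target of a push or call step is justified by its parent. A node which enters a
closure is justified by the node which pushed that closure. A node which is not the
target of a call has the same environment as its justifier. Therefore:
\begin{quote}
$(*)$ Following justifiers from a node with environment $\rho$, one reaches the
origin of $\rho$ without meeting another environment.
\end{quote}

\begin{lemma}\label{lem:spine}
Every infinite path of the machine from its initial configuration contains an
infinite sequence of nodes, starting at the root, each of which justifies the next.
\end{lemma}

\begin{proof}
Suppose not. Then the nodes of the path can be given ordinal ranks, each smaller
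than the rank of its justifier. Give each environment of the path the rank of its
origin. By $(*)$, a call from $(F,\rho)$ creates an environment of smaller rank
than $\rho$.

We apply Tait's reducibility method. By induction on kinds, call a closure
\emph{good} if no node of the path has it as its head with a stack consisting of
good closures. We claim that $(u,\rho)$ is good whenever $\rho$ is an environment of
the path whose values are all good. The proof is by induction on the rank of
$\rho$, then on $u$. Suppose that some node has head $(u,\rho)$ and a good stack. We
show that the next node on the path has a good head and a good stack, which is
absurd.
\begin{itemize}
\item If $u=t\,t'$, both $(t,\rho)$ and $(t',\rho)$ are good by induction on $u$.
\item If $u$ is a variable, the new head is a value of $\rho$ and the stack is unchanged.
\item If $u$ is a terminal, the new head comes from the stack and the new stack is empty.
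\item If $u$ is a non-terminal, the new environment has good values and a smaller
rank, and the new stack is empty.
\end{itemize}
So $(S,\emptyset)$ is good, which contradicts its presence at the root.
\end{proof}

When $\alpha$ is an ancestor of $\beta$, we write $\col(\alpha,\beta)$ for the image
under $h$ of the word of actions between them.

\subsection{Soundness}
Let $\Pi$ be a winning derivation in either of the two systems. We develop the
machine from the root. We attach to each node $\beta$ a node $\nu(\beta)$ of $\Pi$
which types the head term of $\beta$, with the state of $\beta$. Say that a closure
pushed at $\alpha$ \emph{offers} $\Box_m\theta$ at $\beta$ if the App rule
$\nu(\alpha)$ has an argument premise of type $\theta$ and color
$\col(\alpha,\beta)\,m$.

Let $\beta$ be labelled $(q,(u,\rho),c_1\cdots c_p)$, and let $\nu(\beta)$ conclude
$\Delta\vdash u:\tau_1\to\dots\to\tau_p\to q$. We maintain three invariants:
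\begin{enumerate}
\item[(a)] each $c_i$ offers all the elements of $\tau_i$ at $\beta$;
\item[(b)] each $\rho(x)$ offers all the elements of $\Delta(x)$ at $\beta$;
\item[(c)] if $\alpha$ justifies $\beta$, then $\nu(\beta)$ is a premise of
$\nu(\alpha)$, of color $\col(\alpha,\beta)$.
\end{enumerate}
The root is sent to the root. For a push, we take the function premise. Its context
is included in $\Delta$, and the new closure satisfies (a) by definition. For a call,
we take the premise of $\mathit{fix}$, and (a) yields (b).

For a lookup, $\nu(\beta)$ is an axiom of some type $\theta$, and $\rho(x)$ offers
$\Box_\epsilon\theta$ by (b). At a terminal, we choose the clause $P$ used in
$\nu(\beta)$, and $c_i$ offers $\Box_{h(\gamma)}q'$ for each $(i,\gamma,q')\in P$ by (a).
In both cases a child $\beta'$ enters a closure pushed at some node $\alpha$. The
offer provides a premise of $\nu(\alpha)$, of type $\theta$ or $q'$ respectively, and
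of color $m_0=\col(\alpha,\beta')$. We take it as $\nu(\beta')$, which gives (c).
Invariant (a) is unchanged by a lookup, and vacuous after a read. For (b), note that
$\alpha$ and $\beta'$ have the same environment $\rho'$. If $\Box_m\theta'$ occurs at
$y$ in the context of $\nu(\beta')$, then $\Box_{m_0m}\theta'$ occurs at $y$ in the
context of $\nu(\alpha)$. So $\rho'(y)$ offers it at $\alpha$, which means that
$\rho'(y)$ offers $\Box_m\theta'$ at $\beta'$.

By (c), the chain of justifiers of a node is sent to a path of $\Pi$ with the same
colors. So the label of every finite path of the machine belongs to $\Tr(\Pi)$. By
Lemma~\ref{lem:spine}, the same holds for infinite paths. If an infinite path has
finitely many actions, the branch of $\Pi$ given by the lemma is silent and has the
same eventual state, which therefore accepts $\bot$. We have built an execution $R$
with $\Tr(R)\subseteq\Tr(\Pi)$. It is winning because $\W$ is hereditary.

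\subsection{Completeness}
Let $R$ be a winning execution. We turn its nodes into a derivation $\Pi$, in which
the premises of a node are the nodes that it justifies. For a node $\beta$ with state
$q$ and stack $c_1\cdots c_p$, and for a closure $c$ pushed at $\alpha$, put
\[
\theta(\beta)=\tau(c_1)\to\dots\to\tau(c_p)\to q,\qquad
\tau(c)=[\,\Box_{\col(\alpha,\beta')}\,\theta(\beta')\mid\beta'\text{ enters }c\,].
\]
This is a definition by induction on kinds, and the multisets are countable because
$R$ is. If $\beta$ has head $(u,\rho)$, let $\Delta_\beta(x)$ be the multiset of all
$\Box_{\col(\beta,\beta')}\,\theta(\beta')$, where $\beta'$ ranges over the nodes with
head $(x,\rho)$ in the subtree of $\Pi$ rooted at $\beta$. We label $\beta$ with
$\Delta_\beta\vdash u:\theta(\beta)$.

A read step empties the stack. So the computation between the push of a closure and
its removal from the stack neither branches nor emits an action. In particular the
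closure is removed at a single node. We now check the four rules.
\begin{itemize}
\item If $u$ is a variable, then $\beta$ justifies nothing and is an axiom.
\item If $u$ is a terminal, then $\beta$ justifies nothing, and the closures of its
stack are entered only by its children. So $\beta$ is an instance of $\delta$.
\item If $u$ is an application, let $c$ be the closure pushed. Then $\beta$ justifies
its child, of type $\tau(c)\to\theta(\beta)$, and the nodes which enter $c$. These all
have environment $\rho$, so $\Delta_\beta$ is the sum required by App.
\item If $u$ is a non-terminal, then $\beta$ justifies only its child $\beta_0$, the
origin of a new environment $\rho_0$. By $(*)$, $\Delta_\beta$ is empty. The nodes which
enter $c_i$ are the children of the nodes with head $(x_i,\rho_0)$, and by $(*)$ the
latter all lie in the subtree of $\Pi$ rooted at $\beta_0$. A lookup preserves the
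state and the stack, and emits no action. Hence $\Delta_{\beta_0}(x_i)=\tau(c_i)$, as
required by $\mathit{fix}$.
\end{itemize}
An edge of $\Pi$ from $\alpha$ to $\beta$ has color $\col(\alpha,\beta)$, and every path
of $\Pi$ is a subsequence of a path of $R$. Thus $\Tr(\Pi)\subseteq\Tr(R)^h$, and
$\Tr(\Pi)\in\W$ by compatibility and heredity. Since only the empty word has color
$\epsilon$, a silent branch lies along an infinite path of $R$ with finitely many
actions. Its state is then eventually constant and accepts $\bot$. So $\Pi$ is winning.

For the idempotent system, forget the multiplicities at all depths in the types, and
keep in each App rule one argument premise for each element of the resulting set. The
recomputed contexts can only shrink, which the relaxed rule $\mathit{fix}$ allows.
Every path of the new derivation is a path of $\Pi$ with the same colors and states,
so the new derivation is winning. \qed

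\section{From counter machines to recursion schemes}\label{app:models}

\subsection{Proof of Proposition~\ref{prop:scheme}}
We identify a number $j$ with the numeral $\ts^j\,\te$, and a tuple with a list of
numerals. For a closed term $k::o^d\to o$ and a valuation $\eta$ of $v,w$, we write
$\psi^\sharp[k,\eta]$ for the corresponding closed instance of $\psi^\sharp$.
Throughout, $\psi$ ranges over the subformulas of $\varphi$.

\medskip\noindent\textbf{From a run-tree to a model.}
Suppose that $\val(\G_\varphi)\le n$. For a closed term $k::o^d\to o$, let
\[
X_k=\{\,a\in\N^d\mid\val(k\,a)\le n\,\}.
\]
Consider the terms $k$ such that $\val(T\,k)\le n$ and $X_k\subseteq\{0,\dots,n\}^d$.
The term $\All$ is one of them. Choose one for which $X_k$ is minimal under inclusion.
We show by induction on $\psi$ that
\[
\val(\psi^\sharp[k,\eta])\le n\quad\Longrightarrow\quad X_k,\eta\models\psi .
\]
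For atoms this is the definition of $X_k$, and for connectives it follows
from~\eqref{eq:val}. For $\forall v\in X.\,\psi$, the term is $T\,k'$, where $k'$ is
the instance of $\lambda v.\ \tand\,(k\,v)\,\psi^\sharp$. Head reduction preserves the
value tree, so \eqref{eq:val} gives
\[
X_{k'}=\{\,a\in X_k\mid\val(\psi^\sharp[k,\eta[v\mapsto a]])\le n\,\}\ \subseteq\ X_k .
\]
As $\val(T\,k')\le n$, minimality forces $X_{k'}=X_k$. By the induction hypothesis,
$\psi$ then holds for every $a\in X_k$. The case of $w$ is the same. Finally, $T\,k$
reduces to the instance of $\varphi^\sharp$ at $k$, so $X_k\models\varphi$.

\medskip\noindent\textbf{From a model to a run-tree.}
Let $X\subseteq\{0,\dots,n\}^d$ be a model. We define \emph{admissible} terms of kind
$o^d\to o$ inductively. The term $\All$ is admissible. If $k$ is admissible and
$X,\eta\models\forall v\in X.\,\psi$, then the instance at $k,\eta$ of
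$\lambda v.\ \tand\,(k\,v)\,\psi^\sharp$ is admissible, and likewise for $w$. Let
$\mathcal S$ be the least set of closed ground terms which contains
\begin{itemize}
\item the numerals $j\le n$,
\item the terms $T\,k$ and $k\,a$, for $k$ admissible and $a\in X$,
\item the terms $\tand\ t\ u$ with both $t,u$ in $\mathcal S$, and the terms
$\tor\ t\ u$ with at least one of $t,u$ in $\mathcal S$.
\end{itemize}
By induction on $\psi$, we have $\psi^\sharp[k,\eta]\in\mathcal S$ whenever $k$ is
admissible and $X,\eta\models\psi$. It follows that $\mathcal S$ is closed under head
reduction. Indeed, $T\,k$ reduces to an instance of $\varphi^\sharp$, and $\All\,a$
reduces to a conjunction of numerals at most $n$. An admissible abstraction applied to
$a\in X$ reduces to $\tand\ (k\,a)\ \psi^\sharp[k,\eta[v\mapsto a]]$, whose two
arguments are in $\mathcal S$.

Starting from $T\,\All$, Eve can therefore keep every play within $\mathcal S$. She
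then pays only inside a final numeral, and so pays at most $n$. \qed

\subsection{Proof of Proposition~\ref{prop:registers}}
Tuples are ordered coordinatewise. Let $X$ be a finite model of $\Phi(\chi)$, and let
$B$ be the set of its maximal elements. It is nonempty because $X$ is. Let
$A\subseteq\N^r$ be obtained from $B$ by erasing the companions.

Suppose that $v,w$ take their values in $B$. Then a translated comparison implies the
comparison itself: otherwise $u[j:=x]$, or $u[j:=x+1]$, would be an element of $X$
strictly above $u$. The second conjunct of $\Phi(\chi)$ therefore gives
\begin{equation}\label{eq:opposite}
b.i>b'.j\ \Longrightarrow\ b.\bar\imath<b'.\bar\jmath\qquad\qquad(b,b'\in B).
\end{equation}
Suppose next that the translation $X(t)$ of an atom $\Ex(\dots)$ holds. As $X$ is
finite, some $b\in B$ lies above $t$. For each equation $i=u.j$ of the atom, we have
$b.i\ge u.j$ and $b.\bar\imath\ge u.\bar\jmath$. Hence $b.i=u.j$
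by~\eqref{eq:opposite}, and the atom holds in $A$. The connectives are monotone, and a
universal statement over $X$ holds in particular over $B$. By induction on formulas,
$A\models\chi$.

Conversely, let $A\subseteq\{0,\dots,N\}^r$ be a nonempty model of $\chi$. Extend each
$a\in A$ to a tuple $\hat a$ by $\hat a.\bar\imath=N-a.i$, and let $X$ be the finite set
of tuples lying below some $\hat a$. It contains $(0,\dots,0)$. Let $v\le\hat a$ and
$w\le\hat b$ with $a,b\in A$. We make two observations.
\begin{itemize}
\item If a comparison, of registers or of companions, holds of $(\hat a,\hat b)$, then
its translation holds of $(v,w)$. Indeed, the modified tuple still lies below $\hat a$
or $\hat b$.
\item If an atom $\Ex(\dots)$ holds of $(a,b)$, with witness $a'$, then its translation
$X(t)$ holds of $(v,w)$, because $t\le\hat a'$.
\end{itemize}
Since $a.i\le b.j$ or $N-a.i<N-b.j$, the first observation gives the second conjunct of
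$\Phi(\chi)$. By induction, whenever a register formula holds of $(a,b)$, its
translation holds of all $v\le\hat a$ and $w\le\hat b$. The case of quantifiers uses that
every element of $X$ lies below some $\hat a$. So $X\models\chi^\circ$. \qed

\subsection{Proof of Proposition~\ref{prop:machine}}
Let $A$ be a finite nonempty model of $\chi_m$. Register formulas depend only on the
relative order of the entries, so we may assume that the numbers occurring in $A$ form
an initial segment of $\N$. Then \eqref{eq:succ} says that $v.z=0$ and $v.c_i^+=v.c_i+1$
for all $v\in A$. In particular, the equation $\mathit{at}\ \ell$ makes $p_\ell$ positive.

By induction on $j$, if $I_j(v)$ holds then the configuration $(\ell_0,v.c_1+j,0,\dots,0)$
is represented in $A$. Indeed, $I_{j+1}(v)$ provides an element $w$ with
$w.c_1=v.c_1+1$, and asserts $I_j(w)$ for it. By~\eqref{eq:input}, the initial
configuration on input $m$ is represented. By \eqref{eq:inc} and~\eqref{eq:dec}, the
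successor of a represented configuration is represented. Since $A$ is finite, the
counters remain bounded, and $m\in H$.

Conversely, let $m\in H$, and let $N$ exceed all the counter values of the run. Let $A$
be the set of all $v\in\{0,\dots,N\}^r$ such that $v.z=0$, such that $v.c_i^+=v.c_i+1$ for
every $i$, and such that every configuration represented by $v$ belongs to the run.
Then \eqref{eq:succ} holds. For each configuration of the run, with label $\ell$, and each
$1\le j\le N$, the set $A$ contains an element which represents it, has $p_\ell=j$, and has
$p_{\ell'}=0$ for $\ell'\ne\ell$. These elements witness \eqref{eq:inc}, \eqref{eq:dec}, and
$I_0(v)$ when $v.c_1=m$. The set $A$ also contains elements with all the $p_\ell$ equal to
$0$ and any value of $c_1$ below $N$. So, by induction on $j\le m$, the formula $I_j(v)$
holds whenever $v.c_1=m-j$, and \eqref{eq:input} holds. \qed

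\section{Proofs of Theorems~\ref{th:undecidable} and~\ref{th:safety}}\label{app:together}

\subsection{Proof of Theorem~\ref{th:undecidable}}

\noindent\textbf{Item 1.}
The schemes $\G_m$ are productive, computable from $m$, and built in the same dimension.
Hardness follows from~\eqref{eq:main}. Acceptance by a B-automaton with a given bound is
acceptance by a parity automaton which stores the counters in its states. This is
decidable~\cite{ong}, after the standard transformation into a productive scheme if
needed, see~\cite[\S3.3]{gm}. Enumerating the bounds gives membership in $\Sigma^0_1$.
Schemes of order at most one are safe, so Theorem~\ref{th:bccp} applies to them.

\medskip\noindent\textbf{Item 2.}
In $\tree\U$, the first subtree of a node $\test$ is always some $\tick^j\,\nil$. The
automaton $\D_m$ is thus forced to select the second child when $j=m$, and the third
otherwise. Replace every test by its selected child. By downward induction on $j\le m$,
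this turns $J\,k\,(\tick^j\,\nil)\,v$ into $I_{m-j}(v)^*$. It therefore turns the rule for
$T$ in $\U$ into the rule for $T$ in $\G_m$, and $\tree\U$ into $\tree{\G_m}$. Hence
\begin{equation}\label{eq:universal}
\D_m\text{ accepts }\tree\U\text{ with bound }n\quad\Longleftrightarrow\quad\val(\G_m)\le n ,
\end{equation}
and we conclude by~\eqref{eq:main} and the upper bound of item 1.

\medskip\noindent\textbf{Item 3.}
Read $\All$ as a $\lambda$-term and $T,J$ as variables, and consider the closed terms
\begin{gather*}
B=\lambda T\,k\,v.\ \Base,\qquad\qquad E=\lambda J\,T\,k\,v.\ \Step[J\,T\,k\,w],\\
P=\lambda J.\ Y\,(\lambda T\,k.\ \Top[J\,T\,k\,v])\ \All .
\end{gather*}
The terms $E^m B$ all have the same kind, and $P\,(E^m B)$ generates $\tree{\G_m}$. In a
finitary interpretation, the denotations of the $E^m B$ are obtained by iterating a
function on a finite set. They are thus ultimately periodic in $m$, and so are the
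denotations of the $P\,(E^m B)$. If these determined acceptance by $\D$, the set $H$ would
be ultimately periodic, and hence decidable.

\medskip\noindent\textbf{Item 4.}
Replace $\te$ in $\G_m$ by $\mathtt{r}\,S$, where $\mathtt r$ is a new unary terminal at which
the automaton resets its counter. The game now restarts after each numeral. If
$\val(\G_m)$ is finite, Eve repeats an optimal strategy and the counter is bounded. If it
is infinite, then in every run-tree each restart is followed by paths which reach the next
restart with arbitrarily many increments. Concatenating such paths yields a single branch
on which the counter is unbounded.

\medskip\noindent\textbf{Item 5.}
Read $\tand$ as nondeterministic choice in $\G_m$. The tree $\tree{\G_m}$ consists of nodes
$\tand$ and $\tor$, with numerals hanging from them. A generated finite tree with more than
$n$ letters $\ts$ on each branch is a strategy for Adam showing that $\val(\G_m)>n$.
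Conversely, call a subtree \emph{large} if it generates such a tree. A subtree
$\tand\ t\ u$ is large when one of $t,u$ is, a subtree $\tor\ t\ u$ when both are, and a
numeral when it exceeds $n$. If the root is not large, Eve can avoid large subtrees, and
$\val(\G_m)\le n$. So the instance of the diagonal problem is positive exactly when
$m\notin H$. \qed

\subsection{Proof of Theorem~\ref{th:safety}}
Call \emph{position} a subtree of $\tree\U$ reached from the root through children of
$\tand$ and $\tor$, and through second and third children of $\test$. By the rules of the
word grammar, $L_\U=\Lambda(\tree\U)$, where $\Lambda$ is the least assignment of languages
to positions such that
\begin{gather*}
\Lambda(\tand\ t\ u)=\Lambda(t)\cup\Lambda(u),\qquad
\Lambda(\tor\ t\ u)=\Lambda(t)\,\Lambda(u),\qquad
\Lambda(\ts^j\,\te)=\{\mathtt a^j\#\},\\
\Lambda(\test\ (\tick^j\,\nil)\ t\ u)=
\mathtt 1^j\,\mathtt{yes}\ \Lambda(t)\ \cup\ \mathtt 1^j\,\mathtt{no}\ \Lambda(u).
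\end{gather*}
Every word of these languages factors uniquely into \emph{blocks} $\mathtt a^j\#$, of size
$j$, and \emph{claims} $\mathtt 1^j\,\mathtt{yes}$ or $\mathtt 1^j\,\mathtt{no}$. Call the word
\emph{$m$-correct} if $j=m$ in all its claims $\mathtt 1^j\,\mathtt{yes}$, and $j\ne m$ in
all its claims $\mathtt 1^j\,\mathtt{no}$. This property is recognized by a deterministic
finite automaton computable from $m$. We first show that
\begin{equation}\label{eq:words}
\val(\G_m)\le n\quad\Longleftrightarrow\quad
\text{every $m$-correct word of $L_\U$ has a block of size at most $n$.}
\end{equation}

Call a position $t$ \emph{long} if $\Lambda(t)$ contains an $m$-correct word whose blocks
all have size greater than $n$. By induction on the derivation of such a word, every
run-tree of $\D_m$ from a long position reaches a numeral greater than $n$. On the other
hand, $\tand\ t\ u$ is long when one of $t,u$ is, $\tor\ t\ u$ is long when both are, a test
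is long when its selected child is, and a numeral is long when it exceeds $n$. From a
position which is not long, $\D_m$ can therefore avoid long positions forever, and it
accepts with bound $n$. Together with~\eqref{eq:universal}, this proves~\eqref{eq:words}.

Suppose now that a safe word grammar generates $L_\U$. We view it as a safe scheme
$\mathcal H$ with the choice terminal $\mathtt{nd}$. We define a B-automaton $\mathcal B_m$
with one counter and a trivial parity condition.
\begin{itemize}
\item At a node $\mathtt{nd}$, it proceeds to both children, with its state and its counter
unchanged. Along each branch, it runs the finite automaton for $m$-correctness.
\item In each maximal factor of letters $\mathtt a$, it increments the counter at every
letter, until it chooses to give up this factor. Every other letter resets the counter.
\item If it reads $\#$ without having given up the preceding, possibly empty, factor of
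letters $\mathtt a$, it moves to a sink which accepts everything with no further increment.
\item It accepts $\bot$. Outside the sink, it accepts $\mathtt{end}$ exactly when the word
read is not $m$-correct.
\end{itemize}
If $\mathcal B_m$ accepts $\tree{\mathcal H}$ with bound $n$, then it reaches the sink along
every $m$-correct word of $L_\U$, so each such word has a block of size at most $n$.
Conversely, if each such word has such a block, then $\mathcal B_m$ accepts with bound $n$,
by giving up a factor exactly when it meets its $(n+1)$-st letter.

By \eqref{eq:words} and~\eqref{eq:main}, $\mathcal B_m$ accepts $\tree{\mathcal H}$ if and only
if $m\in H$. The safe scheme $\mathcal H$ is fixed and $\mathcal B_m$ is computable from $m$.
Theorem~\ref{th:bccp} thus makes $H$ decidable, a contradiction. \qed

\end{document}
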